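\documentclass[aps,nofootinbib,prd,tightenlines,notitlepage,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Frame dragging in dual-line gravitational-wave sources: \\
Neutron star moments of inertia without free precession}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Galactic double neutron star (DNS) found by LISA may also be seen by Cosmic
Explorer through the continuous gravitational waves (GWs) of its recycled
component. Existing forecasts infer the moment of inertia of this neutron star
(NS) from the amplitudes of free-precession lines, and quote accuracies of
5--8\%. We derive the amplitudes of all these lines in closed form, to all
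orders in the wobble angle and the triaxiality. The line on which the 8\%
population forecast rests turns out to have been overestimated by a factor
$\gtrsim1600$. We then show that the moment of inertia can be obtained from the
dominant line alone, because frame dragging adds a distinct harmonic to its
Doppler phase. This measurement requires no free precession, no distance, and no
model of the spin-down torque. We calculate its marginalized error analytically,
including orbital eccentricity. For a standard benchmark binary with a 10-min
orbit and a 10-ms spin, the relative error is $18/\rho$, where $\rho$ is the
signal-to-noise ratio. With NS structural parameters at the midpoints of the
ranges used in the population forecast, this is $1.0\%$ at 1~kpc and $8\%$ at
8~kpc, nine times smaller than the Cram\'er--Rao bound on amplitude-based
methods for the same star.
\end{abstract}

\maketitle

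\section{Introduction}

The next generation of gravitational-wave (GW) detectors will observe the Galaxy
in two widely separated bands. LISA is expected to resolve the orbits of up to a
few tens of double neutron stars (DNSs) \cite{Wagg}. If the recycled neutron
star (NS) in such a binary is deformed, Cosmic Explorer \cite{CE} may detect its
rotation as well. A central goal for these dual-line sources is the NS moment of
inertia $I_3$, which constrains the equation of state of dense matter.

Earlier studies approach $I_3$ through GW amplitudes. The ratio of the spin and
orbital amplitudes gives the product of $I_3$ and the ellipticity \cite{Tauris}.
The two factors separate if the spin-down torque is modeled \cite{Chen,Lu}, or
if the star precesses freely and three of its spectral lines are seen
\cite{Zimmermann,VDB,Gao}. Feng {\it et al.}\ added spin-orbit coupling to the
free-precession waveform \cite{Feng23} and obtained $5\%$ for a strongly
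wobbling star at 1~kpc \cite{Feng24}. Spin-spin coupling and spin-down have
since been included \cite{He}. Feng and Shao \cite{FS} extended the waveform to
second order in the triaxiality and simulated the Galactic population. They
found 6--22 dual-line sources among 35 LISA binaries, and a median accuracy of
$8\%$ on $I_3$.

Radio astronomy offers a different idea. The spin of a pulsar drags its orbit,
and timing this Lense--Thirring precession measures the spin angular momentum
\cite{DS,WK,HuFreire}. This has been proposed for LISA binaries that are visible
as radio pulsars \cite{Thrane}, and the nonlinear orbital variations that it
causes have recently been studied \cite{NonlinearLT}. The precession of the
orbital plane is also present in the Doppler phase of the templates of
Ref.~\cite{Feng23}.

However, the dual-line forecasts for $I_3$ \cite{Feng24,FS} make no use of that
phase. They depend on weak lines that exist only while the star wobbles, and
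internal dissipation is expected to damp the wobble \cite{JA}. In this work, we
first obtain the complete line spectrum without expanding in the wobble angle or
the triaxiality. It shows that the $8\%$ forecast relies on a term produced by
an inconsistent truncation, and it sets a limit on what amplitudes can achieve.
We then carry the Lense--Thirring idea over to the continuous GW signal. We
construct an estimator of $I_3$ from the dominant line alone and derive its
accuracy. To our knowledge, neither the closed-form GW amplitudes nor this
estimator and its error have been given before. All results are analytic.

The remainder of the paper is arranged as follows. Section~\ref{sec-model} gives
the line spectrum and the Doppler phase. Section~\ref{sec-results} derives the
accuracy of the amplitude and phase methods and compares them for Cosmic
Explorer. Section~\ref{sec-conclusion} concludes, and the Appendix proves the
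formula for the spectrum.

\section{Signal modeling of dual-line GW sources}
\label{sec-model}

\subsection{Complete line spectrum of the spinning NS component}
\label{sec-spectrum}

We describe the NS as a rigid body with principal moments $I_1<I_2<I_3$ and
initial body-frame angular velocity $(\omega_{10},0,b)$. Following
Refs.~\cite{VDB,FS}, the oblateness, equatorial ellipticity, triaxiality, and
wobble parameter are
\begin{align}
\epsilon&=\frac{I_3-I_1}{I_3}\,, &
\varepsilon&=\frac{I_2-I_1}{I_3}\,,\nonumber\\
\kappa&=\frac{1}{16}\frac{I_3}{I_1}\frac{I_2-I_1}{I_3-I_2}\,, &
\gamma&=\frac{I_1\omega_{10}}{I_3b}\,.
\end{align}
We write $s=\sqrt{1+16\kappa}$ and $m=16\kappa\gamma^2$. Precession about the
third axis corresponds to $0<m<1$, and the cases $\kappa=0$ and $\gamma=0$
follow as limits. The only small parameter we use is $\epsilon\le10^{-5}$. Define
\begin{equation}\label{eq-Lxi}
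\Lambda=\frac{\pi K(1-m)}{K(m)}\,,\quad
\xi=\frac{\pi F\big(\arcsin s^{-1}\,\big|\,1-m\big)}{2K(m)}\,,
\end{equation}
where $K$ and $F$ are the complete and incomplete elliptic integrals of the
first kind. Note that $0<2\xi<\Lambda$.

Let $\Omega_{\rm r}$ and $\Omega_{\rm p}$ be the angular frequencies of rotation
and free precession, $D$ the distance, and $i$ the angle between the spin
$\bm S$ and the line of sight. We show in the Appendix that
\begin{subequations}\label{eq-pol}
\begin{align}
h_+&=\sum_{j\in\mathbb Z}\big[h_{1,j}\sin2i\,\cos\nu_{1,j}t\nonumber\\
&\qquad\quad-2h_{2,j}(1+\cos^2i)\cos\nu_{2,j}t\big]\,,\\
h_\times&=\sum_{j\in\mathbb Z}\big[2h_{1,j}\sin i\,\sin\nu_{1,j}t\nonumber\\
&\qquad\quad-4h_{2,j}\cos i\,\sin\nu_{2,j}t\big]\,,
\end{align}
\end{subequations}
with $\nu_{1,j}=\Omega_{\rm r}+(2j+1)\Omega_{\rm p}$,
$\nu_{2,j}=2\Omega_{\rm r}+2j\Omega_{\rm p}$, and
\begin{subequations}\label{eq-exact}
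\begin{align}
h_{1,j}&=\mathcal A\,\sech\!\big[(j+\tfrac12)\Lambda-\xi\big]\,,\\
h_{2,j}&=2\mathcal A\,\csch(2\xi-j\Lambda)\,,\\
\mathcal A&=\frac{GI_3\Omega_{\rm r}\Omega_{\rm p}}{c^4D}\,.
\end{align}
\end{subequations}
These amplitudes hold to all orders in $\gamma$ and $\kappa$, with relative
corrections $\mathcal O(\epsilon)$. Geodetic precession in a binary only rotates
the frame in which Eq.~(\ref{eq-pol}) applies. The angular functions of
Refs.~\cite{Feng23,FS} therefore carry over, with Eq.~(\ref{eq-exact}) as their
prefactors.

The six components of Ref.~\cite{FS} are
$(h_{1a},h_{1b},h_{1c})=(h_{1,0},h_{1,-1},h_{1,1})$ and
$(h_{2a},h_{2b},h_{2c})=(h_{2,0},-h_{2,1},h_{2,-1})$. For $s\gamma\ll1$ we have
$e^{-\Lambda}\simeq\kappa\gamma^2$, $\tanh\xi\simeq1/s$, and
$\Omega_{\rm p}\simeq\epsilon\Omega_{\rm r}/s$. In units of
$h_*=GI_3\Omega_{\rm r}^2/(c^4D)$, this gives
\begin{align}\label{eq-small}
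\frac{h_{1a,1b}}{h_*}&\simeq\epsilon\gamma\,\frac{s\pm1}{2s}\,, &
h_{1c}&\simeq\kappa\gamma^2h_{1a}\,,\nonumber\\
\frac{h_{2b,2c}}{h_*}&\simeq\epsilon\gamma^2\frac{(s\pm1)^2}{4s}\,, &
\frac{h_{2a}}{h_*}&\simeq\varepsilon\,.
\end{align}
For small $\kappa$, the components $1a$, $2a$, and $2b$ reduce to those of
Refs.~\cite{VDB,Feng23}.

Equation~(\ref{eq-small}) disagrees with Ref.~\cite{FS}, where
$h_{2b}/h_*=\epsilon(\gamma^2+64\kappa^2)$ and $h_{2c}/h_*=64\epsilon\kappa^2$.
The $\kappa^2$ terms cannot be physical. At $\gamma=0$ the star rotates steadily
about a principal axis and emits a single line, whatever the value of $\kappa$.
Their origin is the expansion of the Euler angles in Eqs.~(43)--(48) of
Ref.~\cite{Gao}, which keeps the periodic part of $\psi$ but drops that of
$\phi$. Since $\phi+\psi$ is linear in time at $\gamma=0$, the dropped part is
$4\kappa\sin2\Omega_{\rm p}t+\mathcal O(\kappa^2)$. Omitting it multiplies the
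main line, of amplitude $16\epsilon\kappa$, by
$\exp(-8{\rm i}\kappa\sin2\Omega_{\rm p}t)$. This produces precisely two
sidebands of amplitude $64\epsilon\kappa^2$.

To leading order in $s\gamma$, the ratio of the true $2c$ amplitude to the one
used in Ref.~\cite{FS} is
\begin{equation}\label{eq-ratio}
\frac{h_{2c}}{64\epsilon\kappa^2h_*}\simeq\frac{\gamma^2}{s(s+1)^2}
\le\frac{\gamma^2}{4}\le\frac1{1600}
\end{equation}
over the range $\gamma\le0.05$ adopted there. The reported median
signal-to-noise ratio (SNR) of 17 for this line thus becomes $\lesssim0.01$. The
$8\%$ forecast determines $\kappa$ from $h_{2c}$, so it has to be replaced.

\subsection{Doppler phase from the precessing orbit}
\label{sec-doppler}

Let the emitting NS have mass $m_1$ and its companion mass $m_2$. The orbit has
mean motion $n=2\pi/P_{\rm b}$, eccentricity $e$, and semimajor axis $a$. We set
$a_1=am_2/(m_1+m_2)$ and $v=na$. As in Ref.~\cite{FS}, the spin of the companion
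is neglected; we bound its effect in Sec.~\ref{sec-application}.

The spin and the orbital angular momentum $\bm L$ precess about
$\bm J=\bm L+\bm S$ at the rate \cite{BO,ACST}
\begin{equation}
\Omega_{\rm pre}=\frac{GJ}{c^2a^3(1-e^2)^{3/2}}
\left(2+\frac{3m_2}{2m_1}\right).
\end{equation}
Take the polar axis along $\bm J$ and the line of sight along
$\bm N=(\sin\iota,0,\cos\iota)$. The spin has polar angle $\theta_S$ and azimuth
$\alpha=\alpha_0+\Omega_{\rm pre}t$. The transverse parts of $\bm L$ and $\bm S$
cancel, so $\bm L$ has azimuth $\alpha+\pi$ and polar angle
\begin{equation}\label{eq-thetaL}
\theta_L\simeq\frac{I_3\Omega_{\rm r}\sin\theta_S}{L}\,,\quad
L=m_1a_1v\sqrt{1-e^2}\,.
\end{equation}
This angle is a few times $10^{-4}$ or less. If the NS is at distance $r_1$ from
the barycenter and at azimuth $\varphi$, the condition $\bm r_1\cdot\bm L=0$
gives
\begin{equation}
\bm r_1=r_1\big(\cos\varphi,\ \sin\varphi,\ \theta_L\cos(\varphi-\alpha)\big)
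+\mathcal O(\theta_L^2)\,.
\end{equation}
The light travel time across the orbit adds
$2\Omega_{\rm r}\bm N\cdot\bm r_1/c$ to the phase of the $2a$ line. With
$\zeta=(r_1/a_1)e^{{\rm i}\varphi}$ evaluated at emission, this is
\begin{equation}\label{eq-phase}
\Phi_{\rm orb}={\rm Re}\big[\zeta\,(X+\beta e^{-{\rm i}\alpha})\big]\,,
\end{equation}
where
\begin{subequations}\label{eq-Xbeta}
\begin{align}
X&=\frac{2\Omega_{\rm r}a_1\sin\iota}{c}\,,\\
\beta&=X\theta_L\cot\iota
=\frac{2I_3\Omega_{\rm r}^2\sin\theta_S\cos\iota}{m_1vc\sqrt{1-e^2}}\,.
\end{align}
\end{subequations}
For a circular orbit,
$\Phi_{\rm orb}=X\cos\varphi+\beta\cos(\varphi-\alpha)$. Frame dragging thus
appears as a separate harmonic, $\Omega_{\rm pre}$ below the orbital frequency.
Its size is appreciable because $X$ amounts to hundreds of radians. For
$m_1=m_2=1.4\,M_\odot$, $e=0$, and spin period $P$,
\begin{align}\label{eq-betanum}
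\beta={}&0.120\,\sin\theta_S\cos\iota
\left(\frac{I_3}{2\times10^{38}\,{\rm kg\,m^2}}\right)\nonumber\\
&\times\left(\frac{10\,{\rm ms}}{P}\right)^{2}
\left(\frac{P_{\rm b}}{10\,{\rm min}}\right)^{1/3}.
\end{align}

The same Doppler phase measures the orbital decay $\dot n$, and hence $L$.
Combining the quadrupole formula \cite{Peters} with Kepler's law gives
\begin{equation}\label{eq-L}
L=\frac{5c^5\dot n}{96Gn^4}\,f(e)\,,\quad
f(e)=\frac{(1-e^2)^4}{1+\frac{73}{24}e^2+\frac{37}{96}e^4}\,.
\end{equation}
Equations~(\ref{eq-thetaL}), (\ref{eq-Xbeta}), and (\ref{eq-L}) then yield
\begin{equation}\label{eq-estimator}
I_3=\frac{5c^5\dot n\,f(e)}{96G\,n^4\Omega_{\rm r}}\;
\frac{\beta}{X}\;\frac{\tan\iota}{\sin\theta_S}\,.
\end{equation}
The two angles follow from the slow amplitude modulation of the line, as we
quantify in Sec.~\ref{sec-phaseerror}. Every quantity on the right-hand side is
therefore measured from the $2a$ line. The distance, the ellipticity, and the
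wobble angle do not appear. Rigidity is not needed either, since what is
measured is the ratio $S/\Omega_{\rm r}$ for the whole star.

A template must also contain the Einstein, Shapiro, and aberration terms
familiar from pulsar timing \cite{DD}. They are fixed by the orbit and the spin
direction and do not depend on $I_3$ at the order considered. Their effect on
the errors below is of higher order in $v/c$.

\section{Measurement of the moment of inertia}
\label{sec-results}

\subsection{Accuracy attainable from line amplitudes}
\label{sec-amperror}

The spectrum (\ref{eq-exact}) can be inverted exactly. With $a_0=\Lambda/2-\xi$
we have $h_{1a}=\mathcal A/\cosh a_0$ and $h_{2b}=2\mathcal A/\sinh2a_0$. Hence
$\sinh a_0=h_{1a}/h_{2b}$, and
\begin{equation}\label{eq-ampest}
I_3=\frac{c^4D}{G\Omega_{\rm r}\Omega_{\rm p}}\,
h_{1a}\sqrt{1+\frac{h_{1a}^2}{h_{2b}^2}}\,.
\end{equation}
This extends the estimator of Refs.~\cite{VDB,Feng24} to arbitrary $\gamma$ and
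$\kappa$.

Any such inversion needs a weak line. Consider all methods that use only the
frequencies and amplitudes of the lines, and grant them exact knowledge of $D$
and of the angles. Vary $I_3$, and with it $\mathcal A$, while adjusting
$(\epsilon,\kappa,\gamma)$ so that $\Omega_{\rm p}$, $h_{1a}$, and $h_{2a}$ stay
fixed. Constancy of $h_{2a}$ requires $d(2\xi)=\tanh2\xi\,d\ln\mathcal A$. For
$s\gamma\ll1$, Eq.~(\ref{eq-exact}) gives $h_{1b}=h_{1a}e^{-2\xi}$,
$h_{2b}=h_{1a}^2/\mathcal A$, and $h_{2c}=h_{1b}^2/\mathcal A$. Therefore
\begin{equation}
\frac{d\ln(h_{1b},h_{2b},h_{2c})}{d\ln I_3}
=-(\tanh2\xi,\ 1,\ 1+2\tanh2\xi)\,,
\end{equation}
while the remaining lines are of higher order in $\gamma$. A line with SNR
$\rho_x$ contributes $\rho_x^2(d\ln h_x/d\ln I_3)^2$ to the Fisher information
along this curve. Freeing more parameters can only increase the error, so the
Cram\'er--Rao inequality gives
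\begin{equation}\label{eq-ampbound}
\left(\frac{\Delta I_3}{I_3}\right)_{\rm amp}\ge
\big(\rho_{1b}^2+\rho_{2b}^2+9\rho_{2c}^2\big)^{-1/2}.
\end{equation}
The two loud lines are absent from this bound, which diverges as $\gamma\to0$.

\subsection{Accuracy attainable from the Doppler phase}
\label{sec-phaseerror}

In the detector, the $2a$ line is $h(t)={\rm Re}[H(t)e^{{\rm i}\Phi(t)}]$. The
phase $\Phi$ is the sum of $\Phi_{\rm orb}$, the spin phase, and the Doppler
phase of the detector. The envelope $H$ contains the antenna patterns and the
five harmonics $e^{{\rm i}k\alpha}$, $|k|\le2$, generated by geodetic precession
\cite{Feng23}. In stationary Gaussian noise with spectral density $S_n$, the SNR
is given by $\rho^2=S_n^{-1}\int|H|^2dt$, and the Fisher matrix is
\begin{equation}
\Gamma_{pq}=\frac1{S_n}{\rm Re}\int_0^{T_{\rm obs}}
\partial_p(He^{{\rm i}\Phi})^*\,\partial_q(He^{{\rm i}\Phi})\,dt\,.
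\end{equation}
For phase parameters this is
$\rho^2\langle\partial_p\Phi\,\partial_q\Phi\rangle$, where
$\langle\cdot\rangle$ is the time average with weight $|H|^2$. We treat $X$,
$\beta$, $\dot n$, $\Omega_{\rm pre}$, and the rate of periastron advance as
independent, and we use no LISA data in the fit. Both choices discard
information and are conservative.

\subsubsection{Frame-dragging amplitude}

The marginalized information on $\beta$ is $\rho^2$ times the mean square of the
part of $\partial_\beta\Phi={\rm Re}(\zeta e^{-{\rm i}\alpha})$ that no other
parameter can absorb. We first take $\Omega_{\rm pre}T_{\rm obs}\gg1$. For
$e\neq0$ we also assume that the periastron longitude $\varpi$ does not advance
at a rate commensurate with $\Omega_{\rm pre}$ and the annual motion. The mean
anomaly, $\varpi$, $\alpha$, and $t/T_{\rm obs}$ can then be averaged
independently. Note that $\zeta$ is $e^{{\rm i}\varpi}$ times a periodic
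function of the mean anomaly. The other parameters fall into two classes.

(i) The amplitude, the angles, $\Omega_{\rm pre}$, the sky position, and any
fixed number of spin-frequency derivatives change the signal in ways that
involve neither $\varpi$ nor the mean anomaly, apart from terms of order
$\beta$. Their overlap with $\partial_\beta\Phi$ averages to zero. In particular,
the spin-down torque plays no role.

(ii) The orbital parameters, including $X$ and $\dot n$, have
$\partial_p\Phi={\rm Re}\,\eta_p$ up to relative order $\beta/X$. Each $\eta_p$
is a sum of products of $e^{{\rm i}\varpi}$, a periodic function of the mean
anomaly, and a polynomial in $t$.

Let $\sigma_1=\langle e^{-{\rm i}\alpha}\rangle$ and split
\begin{equation}
\partial_\beta\Phi={\rm Re}(\zeta\sigma_1)
+{\rm Re}\big[\zeta(e^{-{\rm i}\alpha}-\sigma_1)\big]\,.
\end{equation}
The first term is absorbed by changing $X$ and the initial value of $\varpi$.
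The second is orthogonal to every ${\rm Re}\,\eta_p$, because $\zeta$ and
$\eta_p$ do not depend on $\alpha$. Its mean square is
$\frac12\langle|\zeta|^2\rangle(1-|\sigma_1|^2)$, and
$\langle|\zeta|^2\rangle=1+3e^2/2$ on a Keplerian orbit. Thus
\begin{equation}\label{eq-dbeta}
\Delta\beta=\frac1\rho\sqrt{\frac{2}{(1+\frac32e^2)\,\mathcal G}}\,,\quad
\mathcal G=1-\big|\langle e^{{\rm i}\alpha}\rangle\big|^2.
\end{equation}

The factor $\mathcal G$ is never small. After averaging over a sidereal day, the
weight is a sum of terms of the form
$|\sum_{k=-2}^2d_ke^{{\rm i}k\alpha}|^2$. The $5\times5$ matrix with entries
$1/2$ next to the diagonal and zeros elsewhere has largest eigenvalue
$\cos(\pi/6)$. Hence $|\sum_kd_kd_{k+1}^*|\le\cos(\pi/6)\sum_k|d_k|^2$, and
\begin{equation}\label{eq-Gbound}
\tfrac14\le\mathcal G\le1
\end{equation}
for every source orientation and every detector.

For wider binaries the observation covers only about one precession cycle. On a
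circular orbit, $X$ multiplies $\cos\varphi$, while the orbital phase, $n$, and
$\dot n$ supply $\sin\varphi$ times an arbitrary quadratic polynomial $Q(t)$.
Averaging over the orbit alone, we recover Eq.~(\ref{eq-dbeta}) with
\begin{equation}\label{eq-Gfinite}
\mathcal G=\langle\cos^2\alpha\rangle-\langle\cos\alpha\rangle^2
+\min_Q\big\langle(\sin\alpha-Q)^2\big\rangle\,.
\end{equation}
For a uniform weight, projecting onto Legendre polynomials gives
\begin{equation}\label{eq-Gbessel}
\mathcal G=1-j_0^2(z)-3j_1^2(z)\cos^2\alpha_{\rm c}
-5j_2^2(z)\sin^2\alpha_{\rm c}\,.
\end{equation}
Here $j_l$ are spherical Bessel functions, $z=\Omega_{\rm pre}T_{\rm obs}/2$, and
$\alpha_{\rm c}$ is the value of $\alpha$ at mid-observation.

\subsubsection{Geometry angles}

Set $\chi_\iota=\ln\cot(\iota/2)$ and $\chi_S=\ln\cot(\theta_S/2)$. When the
modulated waveform \cite{Feng23,FS} is resolved into circular polarizations
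($\pm$), the harmonic $e^{{\rm i}k\alpha}$ has amplitude
\begin{equation}\label{eq-side}
H_{k\pm}\propto(\pm1)^k\binom{4}{2+k}\,e^{k(\chi_S\pm\chi_\iota)}\,.
\end{equation}
We take $\Omega_{\rm pre}T_{\rm obs}\gg1$ and a daily averaged response that is
the same for all polarizations. The ten components are then orthogonal, and
their moduli decouple from the phase parameters. Since $\ln|H_{k\pm}|$ is linear
in $(\chi_\iota,\chi_S)$, marginalizing over the common amplitude leaves the
Fisher matrix $\rho^2\bm C$. Here $\bm C$ is the covariance matrix of the pair
$(\pm k,k)$ under the normalized weights $H_{k\pm}^2$.

The angular factor in Eq.~(\ref{eq-estimator}) equals
$\cosh\chi_S/\sinh\chi_\iota$. Its relative error is therefore
$\sigma_{\rm g}/\rho$, with
\begin{equation}\label{eq-sg}
\sigma_{\rm g}^2=\bm g^{\rm T}\bm C^{-1}\bm g\,,\quad
\bm g=(-\sec\iota,\ \cos\theta_S)\,.
\end{equation}
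The same amplitudes give
$\langle e^{{\rm i}\alpha}\rangle=\sum H_{k\pm}H_{k+1,\pm}/\sum H_{k\pm}^2$.

\subsubsection{Total error}

The remaining factors in Eq.~(\ref{eq-estimator}) are measured through the large
phase $X$. The errors on $\ln X$ and $e$ are of order $1/(\rho X)$. The part of
$t^2/2$ orthogonal to $1$ and $t$ has mean square $T_{\rm obs}^4/720$, so
\begin{equation}
\frac{\Delta\dot n}{\dot n}\simeq\frac{38}{\rho X\dot nT_{\rm obs}^2}\,.
\end{equation}
For the binary considered below, this is $3\times10^{-4}$ of $\Delta\beta/\beta$
at $P_{\rm b}=10$~min, and of order $10^{-2}$ of it at 28~min. Neglecting these
terms, we arrive at our main result,
\begin{equation}\label{eq-main}
\frac{\Delta I_3}{I_3}=\frac1\rho
\left[\frac{2}{\beta^2(1+\frac32e^2)\,\mathcal G}
+\sigma_{\rm g}^2\right]^{1/2}.
\end{equation}
In contrast to Eq.~(\ref{eq-ampbound}), the error is set by the SNR of the $2a$
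line and stays finite at $\gamma=0$. It has no floor from the LISA distance
error, and eccentricity reduces it. If the star does wobble, a line near
$\mu\Omega_{\rm r}$ carries the phase $(\mu/2)\Phi_{\rm orb}$. In
Eq.~(\ref{eq-dbeta}), $\rho^2\mathcal G$ is then replaced by at least
$\sum_x(\mu_x/2)^2\rho_x^2\mathcal G_x$.

\subsection{Application to LISA and Cosmic Explorer}
\label{sec-application}

LISA supplies the sky position and the orbital ephemeris that make a directed
search possible. For a direct comparison with earlier work, we adopt the
benchmark of Ref.~\cite{Feng24}: $m_1=m_2=1.4\,M_\odot$, $P_{\rm b}=10$~min,
$e=0$, $\iota=\pi/4$, $\theta_S=5\pi/12$, $P=10$~ms, and
$I_3=2\times10^{38}\,{\rm kg\,m^2}$. A 4-year observation spans five precession
cycles.

Equation~(\ref{eq-Xbeta}) gives $X=223$ and $\beta=0.082$. From
Eq.~(\ref{eq-side}) we find $\langle e^{{\rm i}\alpha}\rangle=0.310$ and
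$(C_{11},C_{12},C_{22})=(0.513,0.370,1.158)$. Thus $\mathcal G=0.90$,
$\sigma_{\rm g}=2.4$, and
\begin{equation}\label{eq-18}
\frac{\Delta I_3}{I_3}\simeq\frac{18}{\rho}\,.
\end{equation}
The error is dominated by $\beta$. By Eq.~(\ref{eq-Gbound}), an unequal response
to the two polarizations can raise that contribution by a factor of 1.9 at most.

For this binary at 1~kpc, Ref.~\cite{Feng24} reports Cosmic Explorer SNRs of 283
for $h_{1a}/h_*=1.8\times10^{-7}$ and 23 for $h_{2a}/h_*=1.0\times10^{-8}$. The
SNR is linear in the amplitude, so
\begin{equation}
(\rho_{1x},\rho_{2x})\simeq
\left(1.57\,\frac{h_{1x}}{h_*},\ 2.3\,\frac{h_{2x}}{h_*}\right)
\times10^9\;\frac{1\,{\rm kpc}}{D}\,.
\end{equation}
Table~\ref{tab-results} applies these relations to four stars.

\begin{table}[t]
\caption{Relative error on $I_3$ for the benchmark binary of Ref.~\cite{Feng24}.
The amplitude column gives the bound (\ref{eq-ampbound}) for star A and the
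published value for star D. A dash means that the amplitudes do not determine
$I_3$. The phase column follows from Eq.~(\ref{eq-main}), using only the $2a$
line for stars A--C and the $1a$, $2a$, and $2b$ lines for star D.}
\label{tab-results}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Star & $\varepsilon/10^{-6}$ & $\gamma$ & $D$/kpc & $\rho_{2a}$ & Amplitude & Phase\\
\hline
A & 0.78 & 0.025 & 1 & 1790 & $\ge9.3\%$ & $1.0\%$\\
A & 0.78 & 0.025 & 8 & 224 & $\ge74\%$ & $8.1\%$\\
B & 0.78 & 0 & 1 & 1790 & -- & $1.0\%$\\
B & 0.78 & 0 & 8 & 224 & -- & $8.1\%$\\
C & 1.55 & 0 & 1 & 3570 & -- & $0.5\%$\\
C & 1.55 & 0 & 8 & 446 & -- & $4.1\%$\\
D & 0.01 & 0.05 & 1 & 23 & $5\%$ & $12\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Star A lies at the midpoints of the ranges in Ref.~\cite{FS}, with mass
quadrupole $Q_{22}=1.2\times10^{32}\,{\rm kg\,m^2}$,
$\epsilon=5\times10^{-6}$, and $\gamma=0.025$. It has $s=1.089$, and at 1~kpc its
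weak lines have $(\rho_{1b},\rho_{2b},\rho_{2c})=(8.0,7.2,0.013)$. The phase
method is nine times more accurate than the amplitude bound. Star B is the same
star without wobble, and star C has the largest quadrupole allowed in
Ref.~\cite{FS}. Amplitudes give no measurement for either, whereas the phase
gives $1.0\%$ and $0.5\%$ at 1~kpc. Star D is the nearly biaxial, strongly
wobbling star of Ref.~\cite{Feng24}. There the amplitudes remain the better
probe, and the phase provides an independent check.

At fixed noise level, the phase error scales as $P^4$ and the amplitude bound as
$P^2$. For the structure of star A, the phase method is therefore the more
accurate one for $P\lesssim30$~ms. The dependence on the orbital period is weak
up to the peak of the LISA population at $P_{\rm b}=28$~min \cite{Wagg,FS}.
There $\beta$ is larger by a factor of 1.41, and Eq.~(\ref{eq-Gbessel}) with
$z=2.83$ gives $\mathcal G=0.57$. For a uniform weight, $\beta\sqrt{\mathcal G}$
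is thus within $10\%$ of its value at 10~min. It decreases for much wider
orbits, and it vanishes for aligned spins and for edge-on orbits.

The main systematic error comes from the spin $S_2$ of the companion, tilted by
an angle $\theta_2$. It adds to Eq.~(\ref{eq-phase}) a term of the same form,
with amplitude $\beta_2=\beta S_2\sin\theta_2/(S\sin\theta_S)$. If this term is
ignored, the Cauchy--Schwarz inequality limits the bias on $\beta$ to
$|\beta_2|/\sqrt{\mathcal G}$. For the benchmark this is about $1\%$ if the
companion has a spin period of 1~s, and it scales inversely with that period.
Kinematic effects are smaller. A Galactic acceleration of $10^{-18}c\ {\rm s^{-1}}$
changes $\dot n$ by about $10^{-4}$ at $P_{\rm b}=28$~min. A proper motion of
$5\ {\rm mas\,yr^{-1}}$ changes $\iota$ by at most $10^{-7}$ over four years,
far less than $\theta_L$.

\section{Conclusions}
\label{sec-conclusion}

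We have reexamined how dual-line DNS systems measure the NS moment of inertia.
Equation~(\ref{eq-exact}) gives the entire GW spectrum of a freely precessing
triaxial NS and replaces the second-order expansions used so far. It shows that
the $2c$ line is far weaker than was assumed in the $8\%$ population forecast.
It also shows that amplitude-based measurements are limited by lines that vanish
with the wobble angle.

Frame dragging removes this limitation. Equation~(\ref{eq-estimator}) determines
$I_3$ from the dominant line alone, with the accuracy given by
Eq.~(\ref{eq-main}). For the standard benchmark binary and a star with midrange
deformation, the error is $1.0\%$ at 1~kpc, whether or not the star wobbles.
Once $I_3$ is known, the LISA distance converts the line amplitude into the
ellipticity. The share of the spin-down caused by GW emission is then measured,
where earlier methods had to assume it.

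These accuracies apply to individual loud sources and are not population
medians. The benchmark spin period is the shortest one allowed in
Ref.~\cite{FS}, and the spin is strongly misaligned. The deformations of stars
A--C are optimistic: star A loses its spin to GWs on a timescale of about
2~Myr, so it would have to be young. Our errors also rely on the high-SNR Fisher
approximation, and reaching $1\%$ requires a slowly spinning companion or a fit
for its spin.

We have not repeated the population simulation. The leading-order amplitudes of
the $1a$ and $2a$ lines are unchanged, but the counts for the $2b$ and $2c$
lines and the distribution of $\Delta I_3/I_3$ need to be recomputed.
Equations~(\ref{eq-exact}), (\ref{eq-Gfinite}), and (\ref{eq-main}) provide the
input for that calculation. Future work could also use the Lense--Thirring
contribution to the periastron advance \cite{DS}, which persists for aligned
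spins.

\appendix

\section{Derivation of the line spectrum}

Fourier expansions of torque-free rotation go back to Jacobi \cite{Jacobi} and
are used in celestial mechanics \cite{Kinoshita}. Here we give a direct proof of
the form needed for GW emission.

\subsection{Equations of motion}

Let $\bm e_z$ point along $\bm S$. Define $\mathcal K=S\,\mathsf I^{-1}$, where
$\mathsf I$ is the inertia tensor in the inertial frame. The eigenvalues of
$\mathcal K$ are $k_i=S/I_i$, and the angular velocity is
$\bm\omega=\mathcal K\bm e_z$. Conservation of energy and of the trace implies
that $\Omega_E=\mathcal K_{zz}$ and
$\sigma=(\mathcal K_{xx}+\mathcal K_{yy})/2$ are constant. With
$\bm e=\bm e_x+{\rm i}\bm e_y$, the remaining components are
\begin{equation}
w=\bm e\cdot\mathcal K\bm e_z\,,\qquad u=\bm e\cdot\mathcal K\bm e\,.
\end{equation}
Since $\mathcal K$ rotates with the body, fixed vectors $\bm p$ and $\bm q$
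satisfy $\bm p\cdot\dot{\mathcal K}\bm q=(\bm p\times\bm\omega)\cdot\mathcal K\bm q
+(\bm q\times\bm\omega)\cdot\mathcal K\bm p$. Using
$\bm e\times\bm\omega={\rm i}\Omega_E\bm e-{\rm i}w\bm e_z$ and
$\bm e_z\times\bm\omega=\frac{\rm i}2(w\bm e^*-w^*\bm e)$, we obtain
\begin{equation}\label{eq-ode}
\dot w={\rm i}\sigma w-\tfrac{\rm i}2uw^*\,,\qquad
\dot u=2{\rm i}\Omega_Eu-2{\rm i}w^2\,.
\end{equation}

For any solution, $\mathcal N=|w|^2+|u|^2/4$ is constant. Differentiating once
more shows that $W=we^{-{\rm i}\Omega_Et}$ obeys $\ddot W=(c_0-2|W|^2)W$, with
$c_0=\mathcal N-(\sigma-\Omega_E)^2$. Hence $\ell={\rm Im}(W^*\dot W)$ is
constant, and $R=|w|$ satisfies
\begin{equation}\label{eq-radial}
\ddot R=(c_0-2R^2)R+\ell^2/R^3\,.
\end{equation}

For the physical motion, the body-frame components of $\bm e_z$ are
$(\sin\theta_0\cn\tau,\ s\sin\theta_0\sn\tau,\ \cos\theta_0\dn\tau)$
\cite{Zimmermann,VDB}. The elliptic functions have parameter $m$, and
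$\tan\theta_0=\gamma$, $\tau=\lambda t$,
$\lambda^2=(k_1-k_3)(k_2-k_3)\cos^2\theta_0$. Also
$s^2=(k_1-k_3)/(k_2-k_3)$ and $\Omega_{\rm p}=\pi\lambda/(2K)$, with $K=K(m)$.
Substituting into $|w|^2=|\bm\omega|^2-\Omega_E^2$ gives
\begin{equation}\label{eq-modulus}
|w|^2=\lambda^2\big(s^2\sin^2\theta_0-m\sn^2\tau\big)>0\,.
\end{equation}
We choose $\bm e_x$ so that $w(0)>0$. The second principal axis then lies along
$\pm\bm e_y$ at $t=0$, and Eq.~(\ref{eq-ode}) gives $\ell=w(0)^2(k_2-\Omega_E)$.
This is positive, because $k_2-\Omega_E=(k_2-k_3)(1-m)\cos^2\theta_0$.

\subsection{A series solution}

In this Appendix we write $a_j=(j+\frac12)\Lambda-\xi$ and $b_l=l\Lambda-2\xi$,
so that $a_j+a_{l-1-j}=b_l$. Consider
\begin{subequations}\label{eq-series}
\begin{align}
w&=\sum_jw_je^{{\rm i}\nu_{1,j}t}\,, & w_j&=\Omega_{\rm p}\sech a_j\,,\\
u&=\sum_lu_le^{{\rm i}\nu_{2,l}t}\,, & u_l&=-2\Omega_{\rm p}\csch b_l\,.
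\end{align}
\end{subequations}
All sums below converge exponentially. We use the identities
\begin{align}
\sech x\,\sech y&=\frac{\tanh x+\tanh y}{\sinh(x+y)}\,,\label{eq-id1}\\
\csch y\,\sech(y-x)&=\frac{\coth y-\tanh(y-x)}{\cosh x}\,,
\end{align}
and the telescoping sum
$\sum_j[\tanh(x+j\Lambda)-\tanh(x+(j-l)\Lambda)]=2l$. They give the Fourier
coefficients of $w^2$ and $uw^*$,
\begin{align}
\sum_jw_jw_{l-1-j}&=-\tfrac12\Omega_{\rm p}(2l-\Sigma_1)\,u_l\,,\\
\sum_lu_lw_{l-1-j}&=-2\Omega_{\rm p}(2j+\Sigma_2)\,w_j\,.
\end{align}
The constants $\Sigma_1=\sum_j[\tanh(a_j+2\xi)-\tanh a_j]$ and
$\Sigma_2=\sum_l[\coth b_l-\tanh a_{l-1}]$ do not depend on the harmonic.
Therefore the series solves Eq.~(\ref{eq-ode}) term by term, with
\begin{equation}
\Omega_E=\Omega_{\rm r}+\tfrac12\Sigma_1\Omega_{\rm p}\,,\quad
\sigma=\Omega_{\rm r}+(1-\Sigma_2)\Omega_{\rm p}\,.
\end{equation}
The first relation fixes $\Omega_{\rm r}$ in terms of the physical $\Omega_E$.

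\subsection{Identification with the physical motion}

We first show that the series has the modulus (\ref{eq-modulus}). By
Eq.~(\ref{eq-id1}), the coefficient of $e^{2{\rm i}l\Omega_{\rm p}t}$ in $|w|^2$
is $2l\Omega_{\rm p}^2/\sinh l\Lambda$ for $l\ne0$. The standard expansion
\cite{DLMF}
\begin{equation}
m\sn^2\tau={\rm const}-\frac{\pi^2}{K^2}\sum_{l\ge1}
\frac{l\cos(l\pi\tau/K)}{\sinh l\Lambda}
\end{equation}
gives the same coefficients for Eq.~(\ref{eq-modulus}). It remains to compare
the values at $t=0$. Poisson summation of the Fourier series of $\dn$
\cite{DLMF} gives
\begin{equation}
\dn(x|1-m)=\frac{\pi}{2K}\sum_j\sech\Big(\frac{\pi x}{2K}+j\Lambda\Big)\,.
\end{equation}
Put $x_0=2K\xi/\pi$, so that $\sn(x_0|1-m)=1/s$ by Eq.~(\ref{eq-Lxi}). Then
\begin{align}
\sum_jw_j&=\lambda\dn\!\big(K(1-m)-x_0\,\big|\,1-m\big)\nonumber\\
&=\frac{\lambda\sqrt m}{\dn(x_0|1-m)}=\lambda s\sin\theta_0\,,
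\end{align}
in agreement with Eq.~(\ref{eq-modulus}).

The two solutions thus share the same nonconstant $R(t)$, and by
Eq.~(\ref{eq-radial}) they have the same $\ell^2\neq0$. For the series,
$\ell=\Omega_{\rm p}\sum_j(2j+1-\Sigma_1/2)w_j^2$ is continuous on the connected
domain $\kappa>0$, $0<m<1$, so it cannot change sign. As $\gamma\to0$ it is
asymptotic to $\Omega_{\rm p}(w_0^2-w_{-1}^2)>0$. The two values of $\ell$ are
therefore equal. Since $\arg W$ starts at zero and advances at the rate
$\ell/R^2$, the two functions $w$ coincide.

By the second of Eqs.~(\ref{eq-ode}), the two functions
$ue^{-2{\rm i}\Omega_Et}$ can differ only by a constant $\delta U$. The first
equation then requires $2W\delta\sigma=W^*\delta U$ at all times, where
$\delta\sigma$ is the difference between the two values of $\sigma$. Because
$\arg W$ is not constant, $\delta U=\delta\sigma=0$. Hence
Eq.~(\ref{eq-series}) is the physical motion.

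Finally, the varying part of $\mathsf I$ equals $-I_3/\Omega_{\rm r}$ times that
of $\mathcal K$, up to relative order $\epsilon$. The quadrupole formula becomes
\begin{equation}
h^{\rm TT}_{pq}=\frac{2GI_3}{c^4D\,\Omega_{\rm r}}\,
\ddot{\mathcal K}^{\rm TT}_{pq}\,.
\end{equation}
We project onto $(\cos i,0,-\sin i)$ and $(0,1,0)$ and use
$\nu_{\mu,j}=\mu\Omega_{\rm r}[1+\mathcal O(\epsilon)]$. This gives
Eq.~(\ref{eq-pol}) with
$(h_{1,j},h_{2,j})=GI_3\Omega_{\rm r}(w_j,u_j)/(c^4D)$, which is
Eq.~(\ref{eq-exact}).

\end{document}
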